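# A short proof of the baby measurable hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitman and Schlicht placed the baby measurable cardinals and their variants in a strict hierarchy between κ-Ramsey and locally measurable cardinals. We give a short, uniform proof. It uses two constructions: chains of models that are indiscernible in the sense of Paris and Harrington, and a tower obtained by iterating one $\Sigma_1$ hull operation. The same lemmas give their game characterisation and their axiomatisation of the theory of $V_\kappa$ for measurable $\kappa$.

## 1. Results

Bovykin and McKenzie [BM] introduced baby measurable cardinals to determine the consistency strength of NFUM. Gitman and Schlicht [GS], building on [G], [HS] and [HL], located these cardinals and their variants in the large cardinal hierarchy. That result is spread over Sections 5–7 of [GS], and Theorem A states it in one piece. Theorems B and C are the other two results announced in their abstract. I know of no earlier proof of the hierarchy other than theirs. References to [GS] use the arXiv numbering.

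### Definitions

Throughout, $\kappa$ is inaccessible. A *weak κ-model* is a transitive $M\models\mathrm{ZFC}^-$ of size $\kappa$ with $V_\kappa\in M$. It is a *κ-model* if $M^{<\kappa}\subseteq M$, and *simple* if $\kappa$ is its largest cardinal.

An *$M$-ultrafilter* is an ultrafilter on $P(\kappa)\cap M$ that contains the tails of $\kappa$ and is closed under diagonal intersections of sequences in $M$. It is *good* if the ultrapower of $M$ is well-founded. It is *countably complete* if any countably many of its members intersect. This implies goodness, and it is automatic if $M^\omega\subseteq M$.

A *pair* on $\kappa$ is a structure $(M,\in,U)$, where $M$ is a simple weak κ-model and $U$ is an *amenable* $M$-ultrafilter: $x\cap U\in M$ for all $x\in M$.

Formulas may mention $U$, and $\prec_n$ is $\Sigma_n$-elementarity in this language. Plain $\prec$ refers to $\in$ alone. The theory $\mathrm{ZFC}^-_n$ has $\Sigma_n$-collection and $\Sigma_n$-separation, while $\mathrm{KP}_n$ has $\Sigma_n$-collection and $\Delta_0$-separation. We write $\Sigma_\omega$ for the set of all formulas.

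A pair is *$n$-reflective* if each $x\in M$ lies in a κ-model $m\in M$ such that $(m,U\cap m)\prec_n(M,U)$ and $(m,U\cap m)\models\mathrm{ZFC}^-_n$.

For regular $\omega\le\alpha\le\kappa$, say that $(M,U)$ has *grade* $\alpha$ if $M^{<\alpha}\subseteq M$ and $U$ is good. Grade $0$ imposes no condition. The table below defines the *types* of pairs. For a type $t$:

- $\kappa$ is a *$t$-cardinal* if every $A\subseteq\kappa$ lies in a $t$-pair.
- $\kappa$ is a *$t^+$-cardinal* if, for every $A\subseteq\kappa$ and arbitrarily large regular $\theta$, there are $X\prec H_\theta$ of size $\kappa$ and an $X$-ultrafilter $U$ such that $V_\kappa\cup\{V_\kappa,A\}\subseteq X$, $(X\cap H_{\kappa^+},U)$ is a $t$-pair, and $(X,U)$ has the grade of $t$.

Here "bm" means baby measurable, and $1\le n\le\omega$, with $n$ finite in $K_n$. For $n=\omega$, [GS] omit $n$ from the name.

| type $t$ | condition on the pair | $t$-cardinal | $t^+$-cardinal |
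|---|---|---|---|
| $\mathrm{Ram}$ | grade $\kappa$ | strongly Ramsey | κ-Ramsey |
| $K_n$ | $\mathrm{KP}_n$, grade $\kappa$ | $[n]$-bm | |
| $Z_n^0$ | $\mathrm{ZFC}^-_n$ | faintly $n$-bm | faintly $(\omega,n)$-bm |
| $Z_n^\alpha$ | $\mathrm{ZFC}^-_n$, grade $\alpha$ | weakly $n$-bm ($\alpha=\omega$), $n$-bm ($\alpha=\kappa$) | $(\alpha,n)$-bm |
| $R_n^0$ | $n$-reflective | | faintly reflective $(\omega,n)$-bm |
| $R_n^\alpha$ | $n$-reflective, grade $\alpha$ | | reflective $(\alpha,n)$-bm |

Order the types by putting $\mathrm{Ram}$ first, followed for $n=1,2,\dots,\omega$ by the blocks
$$K_n<Z_n^0<Z_n^\omega<Z_n^{\omega_1}<\dots<Z_n^\kappa<R_n^0<R_n^\omega<R_n^{\omega_1}<\dots<R_n^\kappa,$$
omitting $K_\omega$. When a type is carried from $\kappa$ to $\nu<\kappa$, grade $\kappa$ is read as $\nu$.

Finally, $\kappa$ is *locally measurable* [HL] if every $A\subseteq\kappa$ lies in a weak κ-model that thinks it contains a normal ultrafilter on $\kappa$.

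### The theorems

**Theorem A (the hierarchy).**

1. If there is a $t$-pair on $\kappa$, then $\kappa$ is a limit of cardinals $\nu$ that are $s^+$-cardinals for all types $s<t$ on $\nu$. A $t$-cardinal is also an $s$-cardinal for all $s<t$.
2. A $t^+$-cardinal is a $t$-cardinal and a limit of $t$-cardinals.
3. If a pair $(M,U)$ satisfies $\mathrm{KP}_n$, then every $A\in M$ lies in a $K_n$-pair $(M',U\cap M')$ with $M'\subseteq M$.
4. A locally measurable cardinal satisfies both conclusions of (1) for all types $s$.

For example, in the list
$$[n]\text{-bm},\quad\text{faintly }n\text{-bm},\quad\text{weakly }n\text{-bm},\quad n\text{-bm},\quad[n+1]\text{-bm},$$
a cardinal with one property has each earlier property and is a limit of cardinals having it. Theorem A contains [GS, 5.1–5.7, 6.6–6.10, 7.1, 7.2].

The theories $\mathrm{ZFC}^-_0$, $\mathrm{KP}_0$ and $\mathrm{KP}_1$ are equivalent. So by (3), for $n=0$ the displayed list collapses to $[1]$-bm. We therefore take $n\ge1$, as the corresponding proofs in [GS] also require.

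**Theorem B (games; [GS, 6.5]).** Let $t$ be $Z_n^\alpha$ or $R_n^\alpha$, allowing $\alpha=0$. Then $\kappa$ is a $t^+$-cardinal if and only if, for every regular $\theta>\kappa$, the challenger has no winning strategy in the game $G_t^\theta(\kappa)$ of Section 6. If $\alpha\ne\omega$, a single $\theta$ suffices.

The arXiv version of [GS] also claims that a single $\theta$ suffices when $\alpha=\omega$. Section 6 shows that this case must be excluded.

Let $\mathrm{ZFC}^-_U$ be $\mathrm{ZFC}^-$ in the language with $U$, together with "there is a largest cardinal $\kappa$, it is inaccessible, and $U$ is a uniform normal ultrafilter on it". Let $S$ be ZFC plus, for each finite $n$, the axiom "there is an $n$-bm $\kappa$ with $V_\kappa\prec_{\Sigma_n}V$". Let $S_0$ be the same theory without the elementarity clause.

**Theorem C (the theory of $V_\kappa$; [GS, 9.1]).** For every $\in$-sentence $\sigma$, we have $S\vdash\sigma$ if and only if $\mathrm{ZFC}^-_U\vdash\sigma^{V_\kappa}$. The theories $\mathrm{ZFC}^-_U$, $S$ and $S_0$ are equiconsistent.

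### What is new

The contribution is the proof, which makes three simplifications.

- **Indiscernible chains replace pseudo-truth predicates.** In [GS, 5.6, 6.5, 6.8], models are approximated together with partial truth predicates, separation sets and collecting sets. Lemma 3 needs only the models.
- **One tower replaces $L[A,U]$.** Lemma 5 does the work of [GS, 3.8–3.15]. It needs no constructibility, condensation or $\Sigma_n$ Skolem functions, and it allows ill-founded ultrapowers.
- **The hierarchy needs no games.** Part (1) follows from one proposition about closure under a function, which also covers $n=\omega$.

Several ideas come from [GS]: defining functions of the ultrapower through codes (3.2–3.3), the first $\kappa$ steps of the tower (5.2), absoluteness of well-foundedness (5.6), reflecting a counterexample (6.3), and compactness (9.1). The cofinality argument in Lemma 5(a) is Welch's, used in [GS, 3.14]. Lemma 3 adapts the indiscernibles of Paris and Harrington [PH]; compare Kripke's notion of fulfilment [Q]. No result of [GS] is assumed.

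## 2. Preliminaries

We use four routine facts about a pair $(M,U)$.

**(P1) Short sequences.** Every sequence of length $<\kappa$ from a set $a\in M$ lies in $M$. Indeed, it is $e\circ r$ for a surjection $e:\kappa\to a$ in $M$ and some $r\in V_\kappa$. So for elements of $M$, being a κ-model, a $t$-pair or a countably complete filter is absolute between $M$ and $V$. Also, $U\cap m$ is countably complete for every $m\in M$.

**(P2) Satisfaction.** A $\Delta_0$ statement can be evaluated in any transitive $(a,U\cap a)\in M$ containing its parameters. So $\Delta_0$-separation holds and $\Delta_0$-truth is $\Delta_1$. Prefixing quantifiers gives, for finite $n\ge1$, a $\Sigma_n$ formula $\mathrm{Sat}_n$ defining $\Sigma_n$-truth in every pair.

**(P3) Consequences of $\mathrm{KP}_n$.** By collection, $\Sigma_k$ and $\Pi_k$ are closed under bounded quantifiers for $k\le n$. To get $\Delta_n$-separation, let a $\Delta_n$ class $B\subseteq a$ be defined by $\exists y\,\chi(x,y)$, with $\chi\in\Pi_{k-1}$ and $k\le n$. Collect witnesses to "$\chi(x,y)$ or $x\notin B$" for $x\in a$. This bounds $y$ and makes $a\setminus B$ a $\Sigma_{k-1}$ class, so we can induct on $k$. Now $\Sigma_n$-replacement and $\Sigma_n$-recursion follow exactly as in KP. Also, $\mathrm{KP}_{n+1}$ implies $\mathrm{ZFC}^-_n$.

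**(P4) Bounds.** Say that $b$ *bounds $\Sigma_n$ over $a$* if every true statement $\exists y\,\chi(x,y)$ with $\chi\in\Sigma_n$ and $x\in a$ has a witness in $b$. Under $\mathrm{ZFC}^-_n$ with $n$ finite, each $a\in M$ has such a bound in $M$: use $\mathrm{Sat}_n$ to separate the $(\chi,x)$ that have a witness, and then collect. An $n$-reflective pair satisfies $\mathrm{ZFC}^-_n$, since a $\Sigma_n$-elementary $m\in M$ containing the parameters both collects witnesses and computes $\Sigma_n$ subsets.

As noted in [GS], requiring simple models loses nothing. In a non-simple witness $M$, the transitive $\Sigma_1$ class $H_{\kappa^+}^M$ is closed under the subsets and κ-sequences available in $M$. It therefore inherits the grade, separation, and (by choosing one witness for each argument) collection.

Given a pair $(M,U)$, let $N$ be the ultrapower of $V_\kappa$ by $U$, formed with the functions $\kappa\to V_\kappa$ in $M$. It may be ill-founded.

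**Lemma 1.**

(a) We have $V_\kappa\prec N$, and we may identify $[\mathrm{id}]=\kappa$, $V_\kappa^N=V_\kappa$ and $H_{\kappa^+}^N=M$. If $a\in V_\kappa$ and $N\models\varphi(\kappa,a)$, then $V_\kappa\models\varphi(\nu,a)$ for unboundedly many $\nu<\kappa$.

(b) Let $F:M\to M$ belong to $N$. There is a function $h:M\to M$, $\Sigma_1$-definable over $(M,U)$ from a parameter $p$, such that $h(x)$ maps $\kappa$ onto a κ-model $\mathrm{hull}(x)\prec M$ that contains $x$ and is closed under $F$.

*Proof.* (a) Łoś's theorem holds because $M$ contains a well-order of $V_\kappa$. In particular, $N\models\mathrm{ZFC}$. By normality, the predecessors of $[\mathrm{id}]$ are the constants $\xi<\kappa$, and any function into a $V_\xi$ with $\xi<\kappa$ is constant on a set in $U$. This gives everything except $H_{\kappa^+}^N=M$.

The models $M$ and $N$ have the same subsets of $V_\kappa$. A subset $B\in M$ is represented by $\nu\mapsto B\cap V_\nu$. Conversely, the subset represented by $f$ is $\{x\in V_\kappa:\{\nu:x\in f(\nu)\}\in U\}$, which is in $M$ by amenability.

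Call a relation $E$ on $\kappa$ a *code* for $x$ if some function $\pi$ on $\kappa$ satisfies $\pi(0)=x$ and $\pi(\xi)=\{\pi(\eta):\eta\mathrel E\xi\}$ for all $\xi$. In both $M$ and $H_{\kappa^+}^N$, every set has a code and every well-founded relation on $\kappa$ is a code. Well-foundedness depends only on the subsets of $V_\kappa$. So do equality and membership of coded sets, since they are witnessed by bisimulations. Hence the two structures are canonically isomorphic.

(b) Choose $h$ in $N$ by Löwenheim–Skolem, using $\kappa^{<\kappa}=\kappa$. The hulls really are κ-models, by (P1). Let $f$ represent the set of all codes for the ordered pairs $(x,h(x))$. Then $h(x)=y$ if and only if there is a code $E$ for $(x,y)$ with
$$\{\nu<\kappa:E\cap V_\nu\in f(\nu)\}\in U.$$
This is $\Sigma_1$ in $p=(\kappa,f,\langle V_\nu:\nu\le\kappa\rangle)$. ∎

Call a type $s$ *abundant* at $\kappa$ if for every $F:H_{\kappa^+}\to H_{\kappa^+}$ there is an $s$-pair closed under $F$, whose filter is countably complete unless $s$ has grade $0$.

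**Lemma 2.** If $s$ is abundant at $\kappa$, then $\kappa$ is an $s^+$-cardinal.

*Proof.* Fix $A$ and a regular $\theta>\kappa$. By $\in$-recursion on $x\in H_{\kappa^+}$, choose a ${<}\kappa$-closed $X_x\prec H_\theta$ of size $\kappa$ that includes $V_\kappa\cup\{V_\kappa,A,x\}$ and every $X_y$ with $y\in x$. Apply abundance to $F(x)=X_x\cap H_{\kappa^+}$, obtaining $(M,U)$.

The union $X=\bigcup_{x\in M}X_x$ is directed, so $X\prec H_\theta$. Also $X\cap H_{\kappa^+}=M$, so $U$ is an $X$-ultrafilter. If $M$ is ${<}\alpha$-closed, the union is ${<}\alpha$-directed, so $X$ is ${<}\alpha$-closed. Countable completeness gives goodness when it is required. ∎

From now on, whenever a pair $(M,U)$ is given, we fix an arbitrary $F\in N$ and the corresponding $h$ and $p$.

## 3. Indiscernible chains

A *chain* is a sequence of structures $(m_i,u_i)$, where $m_i$ is a simple κ-model and $u_i$ is an $m_i$-ultrafilter, such that for $i<j$,
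$$(m_i,u_i)\in m_j,\qquad m_i\prec m_j,\qquad u_i\subseteq u_j.$$
The union of a chain of limit length $\lambda<\kappa^+$ is a pair, closed under sequences of length $<\operatorname{cf}\lambda$. Amenability holds because each $u_i$ is an element of the union. A chain is *inside* $(M,U)$ if $m_i\in M$, $m_i\prec M$ and $u_i=U\cap m_i$ for all $i$.

Let $\varphi(x)$ be $Q_1y_1\cdots Q_ky_k\,\psi$, with $\psi\in\Delta_0$. For indices $I=(i_1<\dots<i_k)$, let $\varphi^I(x)$ be the statement
$$Q_1y_1\in m_{i_1}\ \cdots\ Q_ky_k\in m_{i_k}\ \psi,$$
where $\psi$ is evaluated in any term containing its arguments. Call $(\varphi,x,I)$ an *$n$-test* if $k\le n$ and $x\in m_i$ for some $i\ge k$ below all indices in $I$. The chain is *$n$-indiscernible* if, among $n$-tests, the truth value of $\varphi^I(x)$ does not depend on $I$. This property refers to the chain alone.

**Lemma 3.** Assume one of the following.

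(a) The chain is inside $(M,U)$, and there $m_j$ bounds $\Sigma_{\min(n,j)}$ over $m_i$ whenever $i<j$.

(b) The chain is $n$-indiscernible of limit length, and $(M,U)$ is its union.

Then $(M,U)\models\varphi(x)\leftrightarrow\varphi^I(x)$ for every $n$-test. Consequently, in case (a) the chain is $n$-indiscernible, and in case (b) $(M,U)\models\mathrm{ZFC}^-_n$.

*Proof.* Induct on $k$, the case $k=0$ being trivial. By negating, we may assume that $\varphi$ is $\exists y\,\chi(x,y)$. For $y\in m_{i_1}$, the induction hypothesis applies to $\chi$, $(x,y)$ and $(i_2,\dots,i_k)$. So $\varphi^I(x)$ says exactly that $\varphi(x)$ has a witness in $m_{i_1}$.

Suppose $\varphi(x)$ is true. In case (a), it has such a witness by hypothesis. In case (b), it has one when $i_1$ is large enough, and hence for every test by indiscernibility. This proves the equivalence.

In case (b), the equivalence reduces $\Sigma_n$-separation to $\Delta_0$-separation, and the witnesses in $m_{i_1}$ give $\Sigma_n$-collection. ∎

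We now treat $T=Z_n$ and $T=R_n$ together.

- A *$Z_n$-chain* is an $n$-indiscernible chain. A chain inside $(M,U)$ is *$Z_n$-fast* if it satisfies Lemma 3(a).
- An *$R_n$-chain* is a $\prec_n$-increasing chain of models of $\mathrm{ZFC}^-_n$. A chain inside $(M,U)$ is *$R_n$-fast* if every term satisfies $\mathrm{ZFC}^-_n$ and is $\prec_n(M,U)$.

**Lemma 4.**

(a) Every $T$-fast chain is a $T$-chain. The union of a $T$-chain of limit length $<\kappa^+$ is a $T^0$-pair.

(b) Let $(M,U)$ be a $T^\beta$-pair and let $x\in M$. Every $T$-fast chain of length $j<\max(\beta,\omega)$ has a $T$-fast extension by one term that contains $x$ and is closed under $F$.

*Proof.* Part (a) is Lemma 3 for $Z_n$, and the elementary chain theorem for $R_n$.

For (b), the given chain $c$ belongs to $M$ by closure. If $T=Z_n$, use (P4) to find $b\in M$ bounding $\Sigma_{\min(n,j)}$ over the union of $c$. When $\min(n,j)=\omega$, take the union of bounds for the finite levels; it lies in $M$ because then $\beta>\omega$. The next model is $\mathrm{hull}((c,b,x))$.

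If $T=R_n$, use reflectivity to obtain $m$ containing $(c,p,x)$. By $\Sigma_1$-elementarity, $m$ is closed under $h$, so it is a directed union of hulls. Thus $m\prec M$ and $m$ is closed under $F$. ∎

## 4. The tower

Let $(M,U)$ be a pair satisfying $\mathrm{KP}_1$, and let $\delta=M\cap\mathrm{Ord}$. Submodels of $M$ will carry the restriction of $U$. By $\Sigma_1$-recursion, define
$$M_\xi=\mathrm{hull}\big(\langle(M_\eta,U\cap M_\eta):\eta<\xi\rangle\big)\qquad(\xi<\delta).$$
This is a chain. For limit $\lambda\le\delta$, the union $W_\lambda=\bigcup_{\xi<\lambda}M_\xi$ is therefore a pair closed under $F$. If $\lambda<\delta$, then $W_\lambda\in M_\lambda$.

Put $W=W_\delta$. It is a transitive $\Sigma_1$ class of $(M,U)$, so relativising to $W$ preserves the classes $\Sigma_k$ and $\Pi_k$.

**Lemma 5.** Let $1\le n<\omega$.

(a) If $(M,U)\models\mathrm{KP}_n$, then $W_\lambda$ is a $K_n$-pair for some $\lambda\le\delta$. If $(M,U)\models\mathrm{ZFC}^-_n$, we can take $\lambda<\delta$.

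(b) If $(M,U)\models\mathrm{KP}_{n+1}$, then $W_\lambda$ is an $R_n^\kappa$-pair for some $\lambda<\delta$.

*Proof.* (a) Let $D$ consist of the unique solutions in $(M,U)$ of $\Sigma_n$ formulas with parameters in $V_\kappa\cup\{p\}$. Anything $\Sigma_n$-definable from elements of $D$ is again in $D$. Put $\lambda=\sup(D\cap\delta)$, a limit ordinal. If $\xi\in D\cap\delta$, the enumeration of $M_\xi$ supplied by $h$ is in $D$, and so are its values. Hence $W_\lambda\subseteq D$.

Take fewer than $\kappa$ ordinals in $D$. The list of their definitions, with $p$ left implicit, is an element of $V_\kappa$. By $\mathrm{Sat}_n$ and (P3), the list of the ordinals themselves lies in $M$ and is $\Sigma_n$-definable from that element and $p$. So their supremum is in $D$. Thus $\operatorname{cf}\lambda=\kappa$, and $W_\lambda$ is a κ-model.

Suppose $W\models\forall x\in a\,\exists y\,\chi(x,y,z)$, where $\chi\in\Pi_{n-1}$ and $a,z\in W_\lambda$. By $\Sigma_n$-collection in $M$, some $\xi<\delta$ satisfies
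$$\forall x\in a\ \exists y\in M_\xi\ \chi^W(x,y,z).$$
This condition is $\Delta_n$, so the least such $\xi$ is in $D$, and hence below $\lambda$. Taking $a$ to be a singleton gives $W_\lambda\prec_nW$ by the Tarski–Vaught test. The general case then gives $\Sigma_n$-collection in $W_\lambda$.

If $(M,U)\models\mathrm{ZFC}^-_n$, some $b\in M$ bounds $\Sigma_n$ over $V_\kappa\times\{p\}$. Then $D\subseteq b$, so $\lambda<\delta$.

(b) Let $g(\xi)$ be the least $\eta>\xi$ such that, in $W$, the set $M_\eta$ bounds $\Sigma_n$ over $M_\xi$. It exists by (P4), applied in $M$ to the $\Sigma_n$ formula $\exists y\in M_\eta\,\mathrm{Sat}_n^W(\chi,x,y)$ with unknown $\eta$. Its defining condition is a bounded quantification of a Boolean combination of $\Sigma_n$ formulas, so $g$ is $\Delta_{n+1}$. By recursion, $M$ contains the sequence
$$\xi_j=g\big(\sup\nolimits_{i<j}\xi_i\big)\qquad(j<\kappa\cdot\kappa).$$
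Let $\lambda<\delta$ be its supremum.

By Lemma 3(a) applied in $W$, the chain of the $M_{\xi_j}$ is $n$-indiscernible. By Lemma 3(b), the union of any initial segment of limit length satisfies $\mathrm{ZFC}^-_n$. That union is also $\prec_nW$, since both structures evaluate $\varphi(x)$ by the same $\varphi^I(x)$.

The unions of the segments of length $\kappa\cdot(i+1)$, for $i<\kappa$, are κ-models of the form $W_\mu$ with $\mu<\lambda$. They witness that the κ-model $W_\lambda$ is $n$-reflective. ∎

## 5. Proof of Theorem A

**Proposition 6.** If $(M,U)$ is a $t$-pair and $s<t$, then $N\models$ "$s$ is abundant at $\kappa$".

*Proof.* Given $F\in N$, we find an $s$-pair that is an element of $M$ and is closed under $F$. In Cases 1–5 its filter is a restriction of $U$, hence countably complete. By (P1), this suffices.

1. *$s=\mathrm{Ram}$.* Then $(M,U)\models\mathrm{KP}_1$. Take $W_\kappa$.
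2. *$s=K_n$.* Then $(M,U)\models\mathrm{ZFC}^-_n$. Use Lemma 5(a).
3. *$s$ is $Z_n^\alpha$ or $R_n^\alpha$ with $n$ finite, and $t\ge K_{n+1}$.* Lemma 5(b) gives an $R_n^\kappa$-pair, which is an $s$-pair.
4. *$s=Z_n^\alpha$ and $t=R_n^\beta$.* Apply Lemma 4(b) to the empty chain. The resulting term is a $Z_n^\kappa$-pair, hence an $s$-pair.
5. *$s=T^\alpha$ and $t=T^\beta$, with $\omega\le\alpha<\beta$.* Use Lemma 4(b) to build a $T$-fast chain of length $\alpha$. It lies in $M$ because $\alpha<\beta$. Take its union.
6. *$s=T^0$ and $t=T^\beta$, with $\beta\ge\omega$.* Since $U$ is good, $N$ is well-founded. In $N$, form the tree of finite $T$-chains whose terms are closed under $F$. By Lemma 4, it has an infinite branch in $V$. By absoluteness of well-foundedness, it has one in $N$. That branch lies in $H_{\kappa^+}^N=M$. Take its union.

These cases cover all $s<t$. ∎

*Proof of Theorem A.* (1) In $N$, the cardinal $\kappa$ is inaccessible and every $s<t$ is abundant at it. By Lemma 1(a), $V_\kappa$ says the same of unboundedly many $\nu<\kappa$. Abundance at $\nu$ is absolute between $V_\kappa$ and $V$, so Lemma 2 applies.

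For the second assertion, put a given $A$ into a $t$-pair and apply Proposition 6 with $F$ constantly equal to $A$.

(2) A witness $(X,U)$ containing $A$ gives the $t$-pair $(M,U)$, where $A\in M=X\cap H_{\kappa^+}$. So $\kappa$ is a $t$-cardinal. This is a first-order statement about $H_{\kappa^+}$, and $M\prec H_{\kappa^+}$. It therefore holds in $N$, and Lemma 1(a) applies.

(3) This is Lemma 5(a), with $F$ constantly equal to $A$.

(4) Let $M_0$ be a weak κ-model containing $A$ and what it thinks is a normal ultrafilter $U$. Since $U\in M_0$, the set $P(\kappa)\cap M_0$ is in $M_0$. By decoding, so is $M=H_{\kappa^+}^{M_0}$, and $(M,U)$ is a pair.

Given $F\in N$, use Löwenheim–Skolem in $M_0$ to build a chain of length $\kappa$ whose terms contain $p$ and are $\prec_\omega(M,U)$. They are closed under $h$, hence under $F$. The union is an $R_\omega^\kappa$-pair in $M$, so it is an $s$-pair for every $s$. Thus every type is abundant in $N$, and we finish as in (1). ∎

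## 6. Proof of Theorem B

For $t=T^\alpha$, the game $G_t^\theta(\kappa)$ has $\max(\alpha,\omega)$ rounds. In round $i$:

- The challenger plays a ${<}\kappa$-closed $X_i\prec H_\theta$ of size $\kappa$. It must include $V_\kappa\cup\{V_\kappa\}$ and his earlier models, and contain the set of the judge's earlier moves.
- The judge plays a κ-model $m_i\supseteq P(\kappa)\cap X_i$ and an $m_i$-ultrafilter $u_i$ extending her earlier filters.

Let $X'=\bigcup X_i$ and $U'=\bigcup u_i$. In a completed run, $X'\cap H_{\kappa^+}=\bigcup m_i$. Indeed, $m_i\subseteq X_{i+1}$, and every element of $X_i\cap H_{\kappa^+}$ has a code in $m_i$.

The judge wins if she can always move, $U'$ is good for $X'$ (not required if $\alpha=0$), and the following holds:

- For $T=Z_n$, the structure $(X'\cap H_{\kappa^+},U')$ satisfies $\mathrm{ZFC}^-_n$.
- For $T=R_n$, her moves are $\prec_n$-increasing models of $\mathrm{ZFC}^-_n$.

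These are the games $\mathsf G$ and $\mathsf{RG}$ of [GS], with $\alpha=0$ giving the faint versions.

*Proof.* Let $\kappa$ be a $t^+$-cardinal, and suppose $\theta$ is least such that the challenger has a winning strategy. Take a witness $(X,U)$ with $X\prec H_\rho$, where $H_\rho$ contains all strategies and runs for the games up to $\theta$. By elementarity, $X$ contains $\theta$ and a winning strategy $\tau$.

Let the judge play a $T$-fast chain inside $(X\cap H_{\kappa^+},U)$. Each position lies in $X$ by closure, so $\tau$'s reply $X_i$ does too. Lemma 4(b), with $x=P(\kappa)\cap X_i$, supplies her next move. By Lemma 4(a), she meets the condition for $T$. Moreover, $X'\subseteq X$, so the ultrapower of $X'$ embeds in that of $X$, giving goodness when required. She defeats $\tau$, a contradiction.

Conversely, suppose the challenger has no winning strategy for $\theta$. Then for any $A$, the judge wins a run with $A\in X_0$, and $(X',U')$ is a witness for $A$ and $\theta$. This proves the equivalence.

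She also wins a run in which every $X_i\cap H_{\kappa^+}$ is closed under a prescribed $F$. If $\alpha\ne\omega$, this shows that $t$ is abundant, since countable completeness is either unnecessary or automatic. By Lemma 2, one $\theta$ then suffices. ∎

**Remark (the exception is necessary).** Let $t=T^\omega$, and let $\kappa$ be a $t^+$-cardinal. Take a witness $(X,U)$ for a large $\theta$, with transitive ultrapower $j:X\to Y$. Then $H_{\kappa^+}^Y=X\cap H_{\kappa^+}$.

Fix a challenger strategy in $Y$ for its game $G_t^{\kappa^+}(\kappa)$. In $Y$, form the tree of finite plays against it in which the judge's moves form a $T$-chain and carry labels $r_0\subseteq r_1\subseteq\cdots$. Here $r_i$ is a rank function into $j(\kappa^+)$ for the ultrapower of $m_i$, defined on representing functions.

A fast chain gives a branch, with $r_i(f)=\operatorname{rank}(j(f)(\kappa))$. These labels lie in $Y$ because $j\restriction m_i$ is computed from $e$ and $j(e)$, for an enumeration $e$ of $m_i$. So $Y$ has a branch, and that branch defeats the strategy.

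By Łoś's theorem, the challenger has no winning strategy in $G_t^{\nu^+}(\nu)$ for some inaccessible $\nu<\kappa$. The least such $\nu$ is therefore not a $t^+$-cardinal.

## 7. Proof of Theorem C

Let $(M,U)$ be any model of $\mathrm{ZFC}^-_U$, possibly ill-founded, and fix a standard $n\ge1$. Here $V_\kappa$ means $V_\kappa^M$, which satisfies ZFC.

The proof of Lemma 1 still gives $V_\kappa\prec N$ and $M=H_{\kappa^+}^N$, since it only compares codes. It also gives a definable hull operation. In the sense of $M$, the hulls are simple κ-models, and each is elementary in every hull that includes it.

We can therefore run the tower and the proof of Lemma 5(b) inside $(M,U)$. For fixed $n$, they use only definable recursion, separation and collection, and truth in the class $W$ enters only through $\mathrm{Sat}_k^W$ for $k\le n$. Taking $F$ constant shows that $M$ thinks $\kappa$ is $n$-bm. Hence so does $N$.

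Apply $V_\kappa\prec N$ to the formula defining $\Sigma_n$-truth in set theory. This gives $N\models V_\kappa\prec_{\Sigma_n}V$. So $N$ satisfies the $n$th axiom of $S$, and by elementarity so does $V_\kappa$. Thus $S\vdash\sigma$ implies $\mathrm{ZFC}^-_U\vdash\sigma^{V_\kappa}$. In particular, the consistency of $\mathrm{ZFC}^-_U$ implies that of $S$, and hence that of $S_0$.

Conversely, let $\Gamma$ be a finite fragment of $\mathrm{ZFC}^-_U$. For large $n$, ZFC proves that every $Z_n^\kappa$-pair satisfies $\Gamma$ and has the true $V_\kappa$. So the consistency of $S_0$ implies that of every such $\Gamma$, and hence that of $\mathrm{ZFC}^-_U$.

If $\Gamma\vdash\sigma^{V_\kappa}$, take $n$ also larger than the complexity of $\sigma$. The $n$th axiom of $S$ provides a $\kappa$ with $V_\kappa\models\sigma$ and $V_\kappa\prec_{\Sigma_n}V$. Hence $S\vdash\sigma$. ∎

The ZFC version [GS, Remark 9.2] needs no tower. Call $\kappa$ *$n$-junior measurable* if every $A\subseteq\kappa$ lies in a transitive ${<}\kappa$-closed model of size $\kappa$ that satisfies the $\Sigma_n$ fragment of ZFC and "$\kappa$ is measurable". A measurable cardinal has this property by reflection and Löwenheim–Skolem, and the property is first-order over $H_{\kappa^+}$. So the argument above applies with $M=H_{\kappa^+}$ and with "junior" in place of "baby".
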